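\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}{Question}

\title{Integral Cayley Graphs: All or Almost None}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 20C15 (primary), 05C25, 05C80, 60B20 (secondary)}
\keywords{Cayley graphs, Cayley integral groups, algebraic degree, random Cayley graphs}

\begin{document}

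\begin{abstract}
We strengthen the classification of Cayley integral groups in two directions.
First, if a group of order $n$ has one non-integral Cayley graph, then at most
an $\exp(-n^{1/2-o(1)})$ fraction of its Cayley graphs are integral. For groups
of bounded character degree the fraction is $\exp(-\Theta(n))$. Second, for
every $k$ we determine, up to finitely many groups of order polynomial in $k$,
the groups all of whose Cayley graphs have a splitting field of degree at most
$k$. The same counting bounds hold for each fixed $k$.
\end{abstract}
\maketitle

\section{Introduction}

A graph is called \emph{integral} when its adjacency spectrum consists of
integers. Harary and Schwenk \cite{HS} asked which graphs have this property. No
general description is known, but such graphs are scarce. Ahmadi, Alon, Blake and
Shparlinski \cite{AABS} showed that they form an exponentially small fraction of
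the graphs on $n$ vertices, and Costello and Williams \cite{CW} lowered the bound
to $2^{-cn^{3/2}}$.

Among Cayley graphs, integrality can be the rule. Klotz and Sander \cite{KS}
called a group \emph{Cayley integral} if all of its Cayley graphs are integral,
and found the abelian examples. The list was completed by Ahmady, Bell and Mohar
\cite{ABM} and, independently, by Abdollahi and Jazaeri \cite{AJ}. Later work
treats graphs of bounded valency \cite{EK,MW} and graphs with integer weights
\cite{PD}. Another extension uses the \emph{algebraic degree} of a graph
\cite{MSS}, the degree over $\QQ$ of the splitting field of its characteristic
polynomial. Arezoomand, Abdollahi, Feng and Akhlaghi \cite{AAFA} call a group
\emph{Cayley $k$-integral} if all of its Cayley graphs have algebraic degree at
most $k$, and they recently classified these groups for $k=2$. To our knowledge,
no classification was known for $k\ge3$, and there was no estimate for the number
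of integral Cayley graphs on a general group.

Our main result, Theorem \ref{thm:main}, addresses both matters. Let $G$ have
order $n$ and largest irreducible character degree $\Delta$. Suppose that $G$ is
neither $Q_8\times\ZZ_2^r$ nor an abelian group whose exponent $m$ satisfies
$\varphi(m)\le 2k$. We prove that the proportion of Cayley graphs on $G$ with
algebraic degree at most $k$ does not exceed
\[
3\exp(-n/R),\qquad R=\min\{\Delta(k\log n)^C,\ (2k\Delta)^C\},
\]
where $C$ is absolute. As $\Delta\le\sqrt n$, the conclusion of the
classification in \cite{ABM,AJ} already follows when an $\exp(-n^{0.49})$
fraction of the Cayley graphs of a large group are integral. The bound also
determines the Cayley $k$-integral groups for every $k$, up to finitely many. Its
exponent has the optimal order when $k$ and $\Delta$ are bounded; we do not reach
the expected order $n$ for all groups. A second result, Theorem \ref{thm:large},
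shows that almost every Cayley graph has an eigenvalue of degree greater than
$\Delta/\log^{15}n$.

Passing to small subgroups and quotients, as in \cite{ABM}, is not enough for
counting. We reduce modulo primes instead, as has been done for random
polynomials \cite{BK} and random matrices \cite{Eb,FJSS}, and we use a first
moment calculation in the spirit of Wood \cite{Wo}. The new difficulty is that
the entries of our matrices are far from independent. It is greatest when a
single representation occupies much of the group algebra, and Lemmas
\ref{lem:mixed} and \ref{lem:single} deal with that case.

All groups are finite and all Cayley graphs are undirected.

\section{Representations modulo $p$ and random Cayley graphs}\label{sec:prelim}

Throughout, $G$ has order $n$, the representation $\rho_\chi$ affords
$\chi\in\Irr(G)$, and $\Delta=\max\chi(1)$. The \emph{mass} of a subset of
$\Irr(G)$ is the sum of $\chi(1)^2$ over it, and $\QQ(\chi)$ is the field of
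values of $\chi$. Logarithms are natural unless a base is shown.

Let $*$ be the linear involution of a group algebra $\FF G$ that extends
$g\mapsto g^{-1}$. For a $*$-stable ideal $I$, let $I^+$ be its set of fixed
points. The elements $g+g^{-1}$ with $g^2\neq1$, together with the elements $g$
with $g^2=1$, form the \emph{standard basis} of $(\FF G)^+$.

We count Cayley graphs by their connection sets, the inverse-closed subsets of
$G\setminus\{1\}$. Adjoining $1$ to such a set only shifts the eigenvalues by
$1$. We therefore let $S$ be a uniformly random inverse-closed subset of $G$ and
identify it with $\sum_{s\in S}s$. Its coordinates in the standard basis are
independent and uniform in $\{0,1\}$. Write $E_S$ for the splitting field of
$\Cay(G,S)$ and put
\[
\pi_k(G)=\Pr\bigl([E_S:\QQ]\le k\bigr).
\]

The eigenvalues of $\Cay(G,S)$ are those of the matrices $\rho_\chi(S)$
\cite{DS}. Since $S^*=S$, the characters $\chi$ and $\bar\chi$ give the same
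characteristic polynomial. Suppose that an operator $A$ is self-adjoint for a
non-degenerate alternating form, in characteristic other than $2$. Each form
$\langle(A-\lambda)^ix,y\rangle$ is then alternating, so
\begin{equation}\label{eq:even}
\dim\ker(A-\lambda)^i\text{ is even for all $i$ and $\lambda$.}
\end{equation}
The characteristic polynomial of $A$ is thus a square, and we call its monic
square root the \emph{reduced polynomial} of $A$. In all other situations the
reduced polynomial is the characteristic polynomial. Let $f_\chi$ be the reduced
polynomial of $\rho_\chi(S)$. Its degree $m(\chi)$ is $\chi(1)/2$ if $\chi$ has
Frobenius--Schur indicator $-1$, and $\chi(1)$ otherwise.

For each prime $p\nmid 2n$, fix a prime $\mathfrak P$ above $p$ in the ring of
all algebraic integers. Fix also $\sigma_p\in{\rm Gal}(\overline\QQ/\QQ)$ with
$\sigma_p(\alpha)\equiv\alpha^p \pmod{\mathfrak P}$ for all algebraic integers
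$\alpha$. Reduction modulo $\mathfrak P$ matches the irreducible representations
over $\CC$ and over $\overline\FF_p$, and it respects duals and the types of
invariant forms. The algebra $\FF_pG$ is the direct sum of its minimal $*$-stable
ideals, which we call \emph{components}. They correspond to the orbits on
$\Irr(G)$ of the group generated by $\sigma_p$ and complex conjugation. The
dimension of a component is the mass of its orbit.

Let $B$ be the component belonging to $\chi$. Put $d=\chi(1)$ and $m=m(\chi)$.
Let $h\ge1$ be least such that $\sigma_p^h\chi\in\{\chi,\bar\chi\}$, and put
$q_0=p^h$. The reduction of $\rho_\chi$ is realized on $W=\FF_q^d$, and it maps
$B^+$ isomorphically onto an $\FF_{q_0}$-space $\HH\subseteq\End_{\FF_q}(W)$.
There are four types.
\begin{itemize}
\item[(GL)] $\sigma_p^h\chi=\chi\ne\bar\chi$. Here $q=q_0$ and
$\HH=\End_{\FF_q}(W)$.
\item[(U)] $\sigma_p^h\chi=\bar\chi\neq\chi$. Here $q=q_0^2$, and $\HH$ consists
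of all self-adjoint operators for a non-degenerate Hermitian form.
\item[(O)] $\chi$ has indicator $1$. Here $q=q_0$, and $\HH$ consists of all
self-adjoint operators for a non-degenerate symmetric form.
\item[(Sp)] $\chi$ has indicator $-1$. Here $q=q_0$, and $\HH$ consists of all
self-adjoint operators for a non-degenerate alternating form.
\end{itemize}
In each type,
\begin{equation}\label{eq:dim}
d^2\log_pq\le\dim_{\FF_p}B\le 2hd^2 .
\end{equation}
The image $S_B\in\HH$ of $S$ has reduced polynomial
$f_\chi\bmod\mathfrak P\in\FF_{q_0}[x]$.

The \emph{weight} $\wt Y$ of a function $Y\colon G\to\FF_p$ is the size of its
support. A linear functional $\ell\colon(\FF_pG)^+\to\FF_p$ is determined by the
function $Y_\ell(g)=\ell(g+g^{-1})$, and we set $\wt\ell=\wt Y_\ell$. Let $M$ be
a prime or a product of two distinct primes, coprime to $2n$. Given a functional
$\ell_p$ for each $p\mid M$, we have
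\begin{equation}\label{eq:fourier}
\Bigl|\EE\exp\Bigl(2\pi i\sum_{p\mid M}\ell_p(S)/p\Bigr)\Bigr|
\le\exp\Bigl(-\sum_{p\mid M}\wt\ell_p/M^2\Bigr).
\end{equation}
Indeed, the expectation is a product over the standard basis. Some $\ell_p$ is
non-zero on at least $\frac14\sum_p\wt\ell_p$ basis elements, and each of these
contributes a factor of modulus at most $\cos(\pi/M)\le e^{-4/M^2}$.

An \emph{information set} for a space of functions is a set $J$ such that
restriction to $J$ is an isomorphism onto $\FF_p^J$. The next lemma is a form of
an estimate of Bazzi and Mitter \cite{BM} for group codes.

\begin{lem}\label{lem:onesided}
Let $\mathcal A$ be a space of functions $G\to\FF_p$ of dimension at most $b$
that is invariant under left translations. For $0<\theta<1$ we have
$\sum_{Y\in\mathcal A}\theta^{\wt Y}\le\exp(bp\,\theta^{n/b})$.
\end{lem}

\begin{proof}
We may assume that $b=\dim\mathcal A\ge1$. The left translates $gJ$ of an
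information set are information sets, and they cover each point $b$ times. By the
inequality of arithmetic and geometric means,
$\theta^{\wt Y}\le\frac1n\sum_g\theta^{(n/b)\wt(Y|_{gJ})}$. Summing over $Y$
gives at most $(1+p\theta^{n/b})^b$.
\end{proof}

This yields our basic tool for comparing $S$ with uniformly random matrices.

\begin{prop}\label{prop:compare}
Let $M$ be as above. For each $p\mid M$, let $I_p$ be a sum of components of
$\FF_pG$ with $\dim I_p\le b$. Then the image of $S$ in $\prod_{p\mid M}I_p^+$
takes each value with probability at most
$\exp\bigl(2bMe^{-n/(bM^2)}\bigr)$ times the uniform probability.
\end{prop}

\begin{proof}
By Fourier inversion, the ratio is at most the sum of the left side of
\eqref{eq:fourier} over all choices of functionals $\ell_p$ on $I_p^+$. Each
$Y_{\ell_p}(g)$ is a linear function of the image of $g$ in $I_p$. Such functions
form a translation-invariant space of dimension $\dim I_p$. Apply Lemma
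\ref{lem:onesided} with $\theta=e^{-1/M^2}$ for each $p$.
\end{proof}

\section{Eigenvalues of large degree}

In this section we show that characters of large degree produce eigenvalues of
large degree over $\QQ$.

\begin{thm}\label{thm:large}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$
and $k\ge1$, and let $\Sigma$ be the mass of the characters with
$\chi(1)>k\log^{12}n$. The probability that every eigenvalue of $\Cay(G,S)$ has
degree at most $k$ is at most
\[
2\exp\Bigl(-\frac{\Sigma}{k\Delta\log^{14}n}\Bigr).
\]
\end{thm}

Taking $k=\lfloor\Delta/\log^{15}n\rfloor$, we see that with probability at least
$1-2/n$ some eigenvalue has degree greater than $\Delta/\log^{15}n$. This is
sharp up to the logarithmic factor for all groups with rational characters, such
as the symmetric groups, since there no eigenvalue has degree greater than
$\Delta$.

Fix a prime $p\nmid n$ with $7\le p\le n$ and a component $B$, with the notation
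of Section \ref{sec:prelim}. Put $\beta=1$ in types (GL) and (O), and $\beta=2$
in types (U) and (Sp). For monic $P\in\FF_q[x]$ and $A\in\HH$, let $N_P(A)$ be
the number of vectors in $W$ whose minimal polynomial under $A$ is $P$. We first
study a uniformly random $A$.

\begin{lem}\label{lem:krylov}
If $A$ is uniform in $\HH$ and $j=\deg P\le d/8$, then
$\EE N_P(A)\le2q_0^{(\beta-1)j}$.
\end{lem}

\begin{proof}
We may assume that $j\ge1$. Fix $v\ne0$, put $v_i=A^iv$, and let $V_i$ be the
span of $v_0,\dots,v_{i-1}$. We reveal $v_1,v_2,\dots$ in turn. If
$v_0,\dots,v_i$ are known and independent, then $v_{i+1}$ is uniform on a coset
of
\[
K_i=\{A'v_i: A'\in\HH,\ A'|_{V_i}=0\}.
\]
In type (GL) we have $K_i=W$. In the other types $\langle A'x,y\rangle$ is an
arbitrary form of the relevant kind on $W/V_i$. Hence $K_i$ equals $V_i^\perp$ in
type (O), $V_{i+1}^\perp$ in type (Sp), and
$\{w\in V_i^\perp:\langle w,v_i\rangle\in\FF_{q_0}\}$ in type (U).

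For $v$ to have minimal polynomial $P$, the vectors $v_0,\dots,v_{j-1}$ must be
independent, and $v_j$ must be a prescribed combination of them. Given
$v_0,\dots,v_{j-1}$, the latter has probability at most $1/|K_{j-1}|$. This is
$q^{-d}$ times
\[
1,\qquad q_0^{\,j},\qquad q_0^{\,j-1},\qquad q_0^{\,2j-1}
\]
in types (GL), (Sp), (O), (U) respectively. Summing over $v$ settles the first
two types. For the last two we need a further factor $2q_0^{1-j}$.

In these types let $\mu_l=\langle A^lv,v\rangle\in\FF_{q_0}$. Then
$\mu_{2i+1}=\langle v_{i+1},v_i\rangle$ and
$\mu_{2i+2}=\langle v_{i+1},v_{i+1}\rangle$, so $v_0,\dots,v_{j-1}$ determine
$\mu_0,\dots,\mu_{2j-2}$. If $P(A)v=0$, then each of the $j-1$ numbers
$\mu_j,\dots,\mu_{2j-2}$ is prescribed by its predecessors.

Let $i\le j-2$, and condition on independent vectors $v_0,\dots,v_i$. By the
description of $K_i$, the value $\mu_{2i+1}$ is uniform in $\FF_{q_0}$. Given
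this value too, $v_{i+1}$ is uniform on a coset of $V_{i+1}^\perp$. The quadratic
form $\langle w,w\rangle$ on $V_{i+1}^\perp$ has rank at least $d-2j\ge6j$ over
$\FF_{q_0}$. By the evaluation of quadratic Gauss sums, $\mu_{2i+2}$ takes any
given value with probability at most $q_0^{-1}(1+q_0^{1-3j})$. So
$v_0,\dots,v_{j-1}$ are independent and satisfy the $j-1$ conditions with
probability at most $q_0^{1-j}(1+q_0^{1-3j})^j\le2q_0^{1-j}$.
\end{proof}

\begin{lem}\label{lem:test}
Let $t$ be an integer with $200k\log(2k)\le t\le d/16$. There is a non-negative
linear combination $X$ of the functions $N_P$ with $\deg P\le2t$ such that
\begin{enumerate}
\item[\rm(i)] $X(A)\ge1$ if every eigenvalue of $A\in\HH$ has degree at most $k$
over $\FF_p$;
\item[\rm(ii)] $\EE X(A)\le e^{-ht/(2k)}$ if $A$ is uniform in $\HH$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal F$ be the set of monic $F\in\FF_{q_0}[x]$ with $t\le\deg F\le2t$
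whose roots all have degree at most $k$ over $\FF_p$. Define
\[
X(A)=\sum_{F\in\mathcal F}q_0^{-\beta\deg F}\,|\ker F(A)|,
\]
and note that $|\ker F(A)|=\sum_{P\mid F}N_P(A)$.

For $A$ as in (i), the reduced polynomial has degree at least $d/2$, and its
irreducible factors have degree at most $k\le t$. So it has a divisor
$F\in\mathcal F$. The dimension of $\ker F(A)$ over $\FF_q$ is at least $\deg F$,
and in type (Sp) it is at least $2\deg F$ by \eqref{eq:even}. Thus
$|\ker F(A)|\ge q_0^{\beta\deg F}$, proving (i).

For (ii) we use Rankin's trick. If $F=\prod\phi^{a_\phi}$ is the factorization
over $\FF_{q_0}$, then $F$ has at most
$\prod(a_\phi+1)^2\le\prod\binom{a_\phi+3}{3}$ monic divisors over $\FF_q$. Lemma
\ref{lem:krylov} therefore gives
\[
\EE X\le2e^{-ht/k}\prod_\phi(1-x_\phi)^{-4},\qquad
x_\phi=(e^{1/k}/p)^{h\deg\phi}<\tfrac12 .
\]
Here $\phi$ runs over the monic irreducibles in $\FF_{q_0}[x]$ whose roots have
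some degree $i\le k$ over $\FF_p$, and $h\deg\phi={\rm lcm}(h,i)$. If $h\mid i$,
there are at most $p^ih/i$ such $\phi$, each with $x_\phi\le ep^{-i}$. Otherwise
there are at most $p^i$, each with $x_\phi\le e^2p^{-2i}$. Hence
\[
\sum_\phi x_\phi\le e(1+\log k)+e^2/6\le4+3\log k .
\]
As $(1-x_\phi)^{-4}\le e^{8x_\phi}$, we get
$\EE X\le 2e^{32}k^{24}e^{-ht/k}\le e^{-ht/(2k)}$.
\end{proof}

Proposition \ref{prop:compare} cannot transfer this estimate to $S_B$ when
$\dim B$ is comparable to $n$. However, $N_P$ only tests an operator on subspaces
of dimension $\deg P$. Because $S$ is inverse-closed, the functionals that arise
in this way are not invariant under translations on either side. We need the
following substitute for Lemma \ref{lem:onesided}.

\begin{lem}\label{lem:mixed}
Let $\mathcal A$ and $\mathcal B$ be spaces of functions $G\to\FF_p$ of dimension
at most $b$, invariant under left and right translations respectively. Let $r,u$
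be positive integers with $4bru^2\le n$. For $0<\theta<1$ we have
\[
\sum_{Y\in\mathcal A+\mathcal B}\theta^{\wt Y}\le p^{4b/u}(1+p\theta^r)^{2b}.
\]
\end{lem}

\begin{proof}
We claim that if $|T|\le n/(2u^2)$, then the space $\mathcal X$ of functions in
$\mathcal A+\mathcal B$ supported on $T$ has dimension at most $4b/u$. Let
$J\subseteq T$ be an information set for $\mathcal X$. For $x\in J$, let
$Y_x\in\mathcal X$ restrict on $J$ to the indicator of $x$. Choose
$g_1,\dots,g_u,g'_1,\dots,g'_u\in G$ independently and uniformly, and put
\[
Y_x^{ij}(y)=Y_x\bigl(g_i^{-1}y\,(g'_j)^{-1}\bigr).
\]
All these functions lie in the sum of $u$ right translates of $\mathcal A$ and
$u$ left translates of $\mathcal B$. This sum has dimension at most $2ub$.

Call $(i,j,x)$ \emph{private} if $g_ixg'_j\notin g_{i'}Tg'_{j'}$ for all
$(i',j')\neq(i,j)$. Each such condition fails with probability $|T|/n$. So for
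some choice of the translations there are at least $u^2|J|/2$ private triples.
Evaluation at the points $g_ixg'_j$ shows that the corresponding functions are
linearly independent. Thus $u^2|J|/2\le2ub$, as claimed.

Now choose $J_1,\dots,J_r$ successively, with $J_i$ an information set for the
restriction of $\mathcal A+\mathcal B$ to the complement of
$J_1\cup\dots\cup J_{i-1}$. These sets are disjoint and have size at most $2b$. A
function in $\mathcal A+\mathcal B$ that vanishes on $J_i$ is supported on
$J_1\cup\dots\cup J_{i-1}$, which has at most $2br\le n/(2u^2)$ elements. By the
claim, restriction to $J_i$ is at most $p^{4b/u}$-to-one. It remains to sum the
inequality $\theta^{\wt Y}\le\frac1r\sum_i\theta^{r\wt(Y|_{J_i})}$ over $Y$.
\end{proof}

\begin{lem}\label{lem:single}
Let $L=p^2\log n$. If $j=\deg P\le d/(10^8L^3)$ and $A$ is uniform in $\HH$, then
$\EE N_P(S_B)\le2\,\EE N_P(A)$.
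\end{lem}

\begin{proof}
We may assume that $j\ge1$. For a subspace $V\le W$, let $\mathcal L(V)$ be the
space of functionals $\HH\to\FF_p$ that kill every operator vanishing on $V$. We
regard them as functionals on $(\FF_pG)^+$ and put
\[
\Phi(V)=\sum_{\ell\in\mathcal L(V)}e^{-\wt\ell/p^2}.
\]
Let $\mathcal U$ be the isometry group of $W$, or $GL(W)$ in type (GL).

The function $N_P$ is a sum over independent tuples $(v_0,\dots,v_{j-1})$. Each
term is the indicator of the set of operators that send $v_i$ to $v_{i+1}$ for
$i<j-1$, and send $v_{j-1}$ to the combination prescribed by $P$. If $V$ is the
span of the tuple, this set is empty or is a coset of $\{A'\in\HH:A'|_V=0\}$. By
Fourier inversion and \eqref{eq:fourier}, it contains $S_B$ with probability at
most $\Phi(V)$ times its density in $\HH$. The density is unchanged when
$\mathcal U$ acts on the tuple. So it suffices to prove that
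\begin{equation}\label{eq:avg}
\EE\,\Phi(\gamma V)\le2\qquad
(\dim V=j,\ \gamma\text{ uniform in }\mathcal U).
\end{equation}

Each functional has the form $\ell(A')={\rm Tr}_{\FF_{q_0}/\FF_p}\tr(A'Z_\ell)$
for a unique $Z_\ell\in\HH$. We claim that if $\ell\in\mathcal L(V)$ and
$V_0=V\cap\im Z_\ell$, then
\begin{equation}\label{eq:V0}
\ell\in\mathcal L(V_0)\qquad\text{and}\qquad {\rm rank}\,Z_\ell\le2\dim V_0 .
\end{equation}
In type (GL) this is clear, since $\ell\in\mathcal L(V)$ means
$\im Z_\ell\subseteq V$. In the other types, the operators in $\HH$ that vanish
on $V$ are spanned by the self-adjoint parts of the maps
$x\mapsto\langle x,w'\rangle w$ with $w,w'\in V^\perp$. Hence
$\ell\in\mathcal L(V)$ means $Z_\ell(V^\perp)\subseteq V$. Since
$V_0^\perp=V^\perp+\ker Z_\ell$, we obtain $Z_\ell(V_0^\perp)\subseteq V_0$,
which gives \eqref{eq:V0}.

The term $\ell=0$ contributes $1$ to $\Phi(\gamma V)$. We sort the other terms by
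$s=\dim(\gamma V\cap\im Z_\ell)$, which lies between $1$ and $j$, and by
comparing $\wt\ell$ with $w_s=sd\log q/(40\log n)$.

\medskip
\noindent\emph{Case I.} $\wt\ell\le w_s$.

\medskip
\noindent In all there are at most $(np)^{w_s}\le q^{sd/20}$ functionals of such
weight. By \eqref{eq:V0} we need only consider those with
${\rm rank}\,Z_\ell\le2s$.

The $\mathcal U$-orbit of an independent tuple $(x_1,\dots,x_s)$ has at least
$q^{s(d/2-2s-1)}$ elements. This is clear in type (GL). In the other types $W$
has a totally isotropic subspace of dimension at least $d/2-1$. It contains a
subspace of dimension at least $d/2-2s-1$ that is orthogonal to the $x_i$ and
meets their span trivially. Adding vectors of this subspace to the $x_i$
preserves independence and the Gram matrix, so Witt's theorem gives the bound.

There are at most $q^{2s^2}$ tuples of length $s$ in $\im Z_\ell$, and $q^{js}$
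in $V$. Thus $\dim(\gamma V\cap\im Z_\ell)\ge s$ has probability at most
\[
q^{2s^2+js-s(d/2-2s-1)}\le q^{-2sd/5}.
\]
The contribution of this case to \eqref{eq:avg} is at most
$\sum_{s\ge1}q^{-7sd/20}\le\frac12$.

\medskip
\noindent\emph{Case II.} $\wt\ell>w_s$.

\medskip
\noindent Fix $\gamma$ and a subspace $V_0\le\gamma V$ of dimension $s$. Let
$\mathcal A$ consist of the functions $g\mapsto\Lambda(g|_{V_0})$, where
$\Lambda$ is an $\FF_p$-linear functional on ${\rm Hom}_{\FF_q}(V_0,W)$. Let
$\mathcal B$ consist of the functions $g\mapsto\Lambda(g^{-1}|_{V_0})$. These
spaces are left and right invariant respectively, and
$Y_\ell\in\mathcal A+\mathcal B$ for all $\ell\in\mathcal L(V_0)$. Their
dimension is at most $b=sd\log_pq$, and $b\le sn/d$ by \eqref{eq:dim}.

Take $u=\lceil1000L\rceil$, $r=\lceil6L\rceil$ and $\theta=e^{-1/(2p^2)}$. The
bound on $j$ gives $4bru^2\le n$. Also $\theta^r\le n^{-3}$, so
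$(1+p\theta^r)^{2b}\le2$. By Lemma \ref{lem:mixed},
\[
\sum_{\ell\in\mathcal L(V_0),\ \wt\ell>w_s}\theta^{2\wt\ell}
\le\theta^{w_s}\cdot2p^{4b/u}\le2q^{-sd/(80L)+sd/(250L)}.
\]
There are at most $q^{js}\le q^{sd/(250L)}$ choices of $V_0$. By \eqref{eq:V0},
this case contributes at most $\sum_{s\ge1}2q^{-sd/(250L)}\le\frac12$. This
proves \eqref{eq:avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We may assume that $\Sigma>0$, so that $k\le\sqrt n$. For large $n$ the prime
number theorem provides a prime $p\nmid n$ with $7\le p\le2\log n$. Consider the
components $B$ of $\FF_pG$ with $d>k\log^{12}n$. Their dimensions add up to
$\Sigma$. For each of them put $t=\lfloor d/\log^{10}n\rfloor$. When $n$ is
large, $t$ satisfies the hypothesis of Lemma \ref{lem:test}, and
$2t\le d/(10^8L^3)$. Let $X_B$ be the function given by Lemma \ref{lem:test}. If
all eigenvalues of $\Cay(G,S)$ have degree at most $k$ over $\QQ$, then their
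reductions have degree at most $k$ over $\FF_p$, so $X_B(S_B)\ge1$ for all these
$B$.

Let $b=\Sigma/(3p^2\log n)$. We find a family of these components, of total
dimension at least $b/2$, such that
\[
\EE\prod_BX_B(S_B)\le2\prod_Be^{-ht/(2k)}.
\]
If some component has dimension at least $b/2$, we take it alone and use Lemma
\ref{lem:single}. Otherwise we take components whose total dimension lies in
$[b/2,b]$ and use Proposition \ref{prop:compare} with $M=p$. The factor there is
at most $\exp(2bp/n^3)\le2$.

By \eqref{eq:dim} we have $\sum_Bhd\ge b/(4\Delta)$. Therefore, for large $n$,
\[
\sum_B\frac{ht}{2k}\ge\frac{b}{16k\Delta\log^{10}n}
\ge\frac{\Sigma}{k\Delta\log^{14}n},
\]
and Markov's inequality completes the proof.
\end{proof}

\section{Cayley $k$-integral groups}

In our notation, $G$ is Cayley $k$-integral when $\pi_k(G)=1$. For $k=1$ these
groups are as follows.

\begin{thm}[\cite{KS,ABM,AJ}]\label{thm:ABM}
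A group is Cayley integral if and only if it is abelian of exponent dividing $4$
or $6$, or is isomorphic to $S_3$, ${\rm Dic}_{12}$ or $Q_8\times\ZZ_2^r$ for
some $r\ge0$.
\end{thm}

Let $\mathcal C_k$ consist of the groups $Q_8\times\ZZ_2^r$ and the abelian
groups whose exponent $m$ satisfies $\varphi(m)\le2k$. Theorem \ref{thm:ABM} says
that the Cayley integral groups are the members of $\mathcal C_1$ and two further
groups. According to \cite{AAFA}, the Cayley $2$-integral groups are the members
of $\mathcal C_2$ and $22$ further groups. We can now state our main result.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every
$k\ge1$ and every group $G$. If $G\in\mathcal C_k$, then $\pi_k(G)=1$. Otherwise
\[
\pi_k(G)\le3\exp(-n/R),\qquad\text{where}\quad
R=\min\bigl\{\Delta(k\log n)^C,\ (2k\Delta)^C\bigr\}.
\]
\end{thm}

\begin{cor}\label{cor:main}
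There are absolute constants $c,C'>0$ with the following properties.
\begin{enumerate}
\item[\rm(a)] If $G$ is not listed in Theorem \ref{thm:ABM}, then at most an
$\exp(-c\sqrt n/\log^{C}n)$ fraction of its Cayley graphs are integral.
\item[\rm(b)] For every $k$, the Cayley $k$-integral groups are the members of
$\mathcal C_k$ and finitely many other groups, each of order at most $(2k)^{C'}$.
\item[\rm(c)] If $n$ is large and $G$ is neither abelian nor of the form
$Q_8\times\ZZ_2^r$, then all but an $\exp(-n^{1/3})$ fraction of its Cayley
graphs have algebraic degree greater than $n^c$.
\end{enumerate}
\end{cor}

\begin{proof}
For $G\notin\mathcal C_k$ we have $\pi_k(G)\le3\exp(-\sqrt n/(k\log n)^C)$. This
gives (a) for large $n$. The finitely many remaining groups have $\pi_1(G)<1$ and
are absorbed by $c$. If $\pi_k(G)=1$, then $\sqrt n\le2(k\log n)^C$, which gives
(b). For (c), take $c\le1/(8C)$ and $k=\lfloor n^c\rfloor$.
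\end{proof}

A graph or its complement is connected, so counting only connected Cayley graphs
changes these bounds by at most a factor of $2$.

The empty graph shows that $\pi_k(G)\ge2^{-n}$. For large groups outside
$\mathcal C_k$, the theorem therefore gives $\pi_k(G)=\exp(-\Theta(n))$ when $k$
and $\Delta$ are bounded, and $\pi_k(G)=\exp(-n^{1-o(1)})$ when
$k\Delta=n^{o(1)}$. We expect an exponential bound for all groups, but have not
proved it.

\begin{quest}
Is there $c>0$ such that $\pi_1(G)\le e^{-cn}$ whenever $G$ is not Cayley
integral?
\end{quest}

Nor do we claim that the order bound in Corollary \ref{cor:main}(b) is optimal.
An extraspecial $2$-group is Cayley $k$-integral for $k=(\sqrt{n/2})!$, so the
bound cannot be lowered below $(\log k)^{2-o(1)}$.

The proof of Theorem \ref{thm:main} begins by showing that many characters can
give rise to irrational eigenvalues. The first part of the next lemma is the
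uncertainty principle for finite groups \cite{Me}. The second rests on the known
description of the groups whose symmetric elements commute \cite{Br}. We include
both proofs.

\begin{lem}\label{lem:mass}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $z\in\CC G$ has exactly $w\ge1$ non-zero coefficients, then the
characters with $\rho_\chi(z)\neq0$ have mass at least $n/w$.
\item[\rm(ii)] If $G$ is neither abelian nor of the form $Q_8\times\ZZ_2^r$, then
the characters with $m(\chi)\ge2$ have mass at least $n/8$.
\end{enumerate}
\end{lem}

\begin{proof}
The supports of fewer than $n/w$ translates $gz$ miss some point of $G$, and a
translate that is non-zero at this point is not in their span. So
$\dim\CC Gz\ge n/w$, which proves (i).

If $m(\chi)=1$, then $\rho_\chi$ is one-dimensional or maps into $SL_2(\CC)$, and
every $\rho_\chi(x+x^{-1})$ is scalar. Hence (ii) follows from (i) if some
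commutator $z=[x+x^{-1},y+y^{-1}]$ in the algebra $\CC G$ is non-zero. Suppose
that all these commutators vanish. Then any two involutions commute, and for
non-commuting $x,y$ we have
\[
xy\in\{yx^{-1},\ y^{-1}x,\ y^{-1}x^{-1}\}.
\]
If $x$ were an involution here, then $xy$ would be one too. It would commute with
$x$, which is absurd. So involutions are central. This excludes
$xy=y^{-1}x^{-1}$, and hence one of $x,y$ inverts the other by conjugation.

Say that $y$ inverts $x$, and apply the same conclusion to the pair $y,xy$. If
$xy$ inverts $y$, then so does $x$. If $y$ inverts $xy$, then $x^2=y^2$, and
again $x^{-1}yx=x^{-2}y=y^{-1}$. Thus any two non-commuting elements invert each
other, and every subgroup is normal. By Dedekind's theorem, $G$ is abelian or
$G\cong Q_8\times\ZZ_2^r\times H$ with $H$ abelian of odd order. In the latter
case $j\in Q_8$ inverts $ix$ for all $x\in H$, so $H=1$. This contradicts the
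hypothesis.
\end{proof}

Characters with large fields of values impose linear conditions on $S$.

\begin{lem}\label{lem:linear}
If $N$ irreducible characters satisfy $[\QQ(\chi):\QQ]>2k$, then
$\pi_k(G)\le n^{\log_2n}\,2^{-N/4}$.
\end{lem}

\begin{proof}
Every $\chi(S)$ lies in $E_S\cap\QQ(\zeta_n)$. If $[E_S:\QQ]\le k$, these numbers
are all fixed by a subgroup $H$ of index at most $k$ in
${\rm Gal}(\QQ(\zeta_n)/\QQ)$. There are at most $n^{\log_2n}$ subgroups, and we
fix one.

Characters taken from distinct sets $\{\chi,\bar\chi\}$ are linearly independent
on $(\CC G)^+$, as one sees by evaluating them on central idempotents. At least
$N/2$ of these sets have $[\QQ(\chi):\QQ]>2k$, and $H$ stabilizes none of those.
So the equations $(\sigma\chi)(S)=\chi(S)$, for $\sigma\in H$ and
$\chi\in\Irr(G)$, have rank at least $N/4$. A linear system of rank $r$ is
satisfied by at most a $2^{-r}$ fraction of the $0,1$-vectors, since $r$
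coordinates are determined by the others.
\end{proof}

For characters of small degree with small fields of values we shall compare two
primes. This needs a count of operators with a given reduced polynomial.

\begin{lem}\label{lem:lang}
Let $B$ be a component with $m\ge2$ and $q_0\ge8m^2$. Every squarefree monic
$f\in\FF_{q_0}[x]$ of degree $m$ is the reduced polynomial of at least
$\frac12q_0^{-m}|\HH|$ elements of $\HH$.
\end{lem}

\begin{proof}
Let $\mathbf G$ be the connected algebraic group $GL_m$, $U_m$, $SO_m$ or
$Sp_{2m}$ over $\FF_{q_0}$, according to the type. It acts by conjugation on
$\HH\otimes_{\FF_{q_0}}\overline\FF_p$, which in types (GL) and (U) is a full
matrix algebra. An element with reduced polynomial $f$ is diagonalizable; in type
(Sp) this follows from \eqref{eq:even}. In types (O) and (Sp) its eigenspaces are
mutually orthogonal. These elements therefore form a single Frobenius-stable
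orbit. The identity component of a stabilizer is $GL_1^m$ in types (GL) and (U),
trivial in type (O), and $SL_2^m$ in type (Sp). In each type the orbit has
dimension $\dim_{\FF_{q_0}}\HH-m$.

By the Lang--Steinberg theorem \cite[Theorem 21.11]{MT}, the number of rational
points of the orbit is a weighted average of ratios
$|\mathbf G(\FF_{q_0})|/|\mathbf Z(\FF_{q_0})|$. Here $\mathbf Z$ runs over
identity components of stabilizers of rational points. A connected linear
algebraic group of dimension $j$ has between $(q_0-1)^j$ and $(q_0+1)^j$ rational
points \cite[Lemma 3.5]{No}. As $\dim\mathbf G+\dim\mathbf Z\le4m^2$, each ratio
is at least $(1-1/q_0)^{4m^2}q_0^{-m}|\HH|\ge\frac12q_0^{-m}|\HH|$.
\end{proof}

\begin{prop}\label{prop:small}
Let $D\ge2$, and suppose that the characters with $m(\chi)\ge2$ and
$\chi(1)\le D$ have mass at least $n/16$. If the interval $[8D^2,T]$ contains
$k+1$ primes not dividing $n$, then
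\[
\pi_k(G)\le n^{\log_2n}\exp(-n/T^{10}).
\]
\end{prop}

\begin{proof}
Note that $T\ge32$ and $T>k$. We may assume that $n\ge T^{10}$. If the given
characters with $[\QQ(\chi):\QQ]>2k$ have mass at least $n/32$, then there are at
least $n/(4T)$ of them, and Lemma \ref{lem:linear} gives the result. So assume
that those with $[\QQ(\chi):\QQ]\le2k$ have mass at least $n/32$. Each of their
Galois orbits has mass at most $2kD^2\le T^2$. We can therefore choose
$r=\lfloor n/T^8\rfloor$ of them from distinct Galois orbits.

Fix $k+1$ primes as in the statement. If $[E_S:\QQ]\le k$, then $\sigma_p$ and
$\sigma_{p'}$ agree on $E_S$ for two of these primes. We bound the probability of
this for a fixed pair $p\neq p'$.

Let $\chi$ be one of the chosen characters, with parameters $h$ and $h'$ at the
two primes. Name the primes so that $h\le h'$; the naming may depend on $\chi$.
Let $\Omega_\chi$ be the event that
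\begin{itemize}
\item $f_\chi\bmod\mathfrak P$ has a simple root in $\FF_{p^h}$, and
\item $f_\chi\bmod\mathfrak P'$ has no root in $\FF_{(p')^h}$.
\end{itemize}
This event cannot occur if $\sigma_p$ and $\sigma_{p'}$ agree on $E_S$. Indeed,
$\sigma_p^h$ fixes $f_\chi$ and so permutes its roots. A root $\lambda$ that
reduces to a simple root in $\FF_{p^h}$ must then be fixed by $\sigma_p^h$, and
hence by $\sigma_{p'}^h$. So $\lambda\bmod\mathfrak P'$ lies in $\FF_{(p')^h}$.

Consider a uniformly random monic polynomial of degree $m\ge2$ over $\FF_{q_0}$,
where $q_0$ is a power of a prime greater than $32$. It is squarefree with
probability $1-1/q_0$. By the Bonferroni inequalities, it has a root in
$\FF_{q_0}$ with probability between $\frac12$ and $\frac23+\frac1{2q_0}$. It has
a root in a given smaller field of the same characteristic with probability at
most $\frac1{32}$, since any given element is a root with probability at most
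$1/q_0$. Thus each of the two conditions defining $\Omega_\chi$ is met, by a
squarefree polynomial, with probability at least $\frac14$. By Lemma
\ref{lem:lang}, $\Omega_\chi$ has probability at least $(\frac18)^2=\frac1{64}$
when the images of $S$ in the two components are replaced by independent uniform
elements.

At each prime, the chosen characters belong to distinct components, of total
dimension at most $b=rT^2\le n/T^6$. With $M=pp'\le T^2$, the factor in
Proposition \ref{prop:compare} is at most
$\exp(2rT^4e^{-T^2})\le e^{r/128}$. So the probability that no $\Omega_\chi$
occurs is at most $e^{r/128}(63/64)^r\le e^{-r/128}$. Summing over the pairs of
primes gives
\[
\pi_k(G)\le T^2e^{-r/128}\le n\exp(-n/T^{10}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The groups $Q_8\times\ZZ_2^r$ are covered by Theorem \ref{thm:ABM}. If $G$ is
abelian of exponent $m$, then $E_S\subseteq\QQ(\cos(2\pi/m))$. This proves the
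first assertion.

Let $G\notin\mathcal C_k$, so that $n\ge5$. We shall find an absolute constant
$C_0$ such that, for large $n$,
\begin{equation}\label{eq:goal}
\pi_k(G)\le n^{\log_2n}\exp(-n/R_0)
\end{equation}
holds both for $R_0=\Delta(k\log n)^{C_0}$ and for $R_0=(2k\Delta)^{C_0}$. This
suffices. To see why, take $C\ge2C_0$ large, and let $R_1$ be either expression
with $C$ in place of $C_0$. If $n\le R_1$, then $3\exp(-n/R_1)>1$. Otherwise
$n>1.6^C$ is large and $n/R_0\ge2n/R_1$. Moreover, $n/R_0$ is at least
$(\log n)^{C-C_0}$ in the first case and at least $\sqrt n$ in the second. So
$n/R_0\ge2\log n\log_2n$, and \eqref{eq:goal} gives $\pi_k(G)\le\exp(-n/R_1)$.

We first observe that if a prime $l>2k\Delta+1$ divides $n$, then
\begin{equation}\label{eq:bigprime}
\pi_k(G)\le n^{\log_2n}\,2^{-n/(8\Delta^2)}.
\end{equation}
Let $g$ have order $l$. By Lemma \ref{lem:mass}(i) with $z=g-1$, at least
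$n/(2\Delta^2)$ characters have $\rho_\chi(g)\neq I$. The only rational linear
relation among the $l$-th roots of unity is that their sum vanishes. Hence an
automorphism of $\QQ(\zeta_l)$ that fixes $\chi(g)$ preserves the multiset of
eigenvalues of $\rho_\chi(g)$. The stabilizer of $\chi(g)$ thus acts freely on
the eigenvalues other than $1$, and has order at most $\Delta$. So
$[\QQ(\chi):\QQ]\ge(l-1)/\Delta>2k$, and Lemma \ref{lem:linear} gives
\eqref{eq:bigprime}.

\medskip
\noindent\emph{Case I.} $G$ is abelian.

\medskip
\noindent Here $\Delta=1$, and the exponent $m$ satisfies $\varphi(m)>2k$. By
\eqref{eq:bigprime} we may assume that no prime divisor of $n$ exceeds $2k+1$.
Then $\varphi(m)/m\ge\prod_{i=2}^{2k+1}(1-1/i)=1/(2k+1)$. At least
$n\varphi(m)/m$ characters have order $m$, so Lemma \ref{lem:linear} gives both
forms of \eqref{eq:goal}.

\medskip
\noindent\emph{Case II.} $G$ is non-abelian.

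\medskip
\noindent By Lemma \ref{lem:mass}(ii), the characters with $m(\chi)\ge2$ have
mass at least $n/8$. We use Chebyshev's bound in the form that $[x,2x]$ contains
at least $x/(3\log 2x)$ primes for every $x\ge32$.

For $R_0=(2k\Delta)^{C_0}$, put $y=2k\Delta\ge4$. By \eqref{eq:bigprime} we may
assume that no prime divisor of $n$ exceeds $y+1$. The interval $[y^4,2y^4]$ then
contains $k+1$ primes not dividing $n$. Proposition \ref{prop:small}, with
$D=\Delta$ and $T=2y^4$, gives \eqref{eq:goal}.

For $R_0=\Delta(k\log n)^{C_0}$, put $D=k\log^{12}n$. If the characters of degree
greater than $D$ have mass at least $n/16$, then Theorem \ref{thm:large} gives
\[
\pi_k(G)\le2\exp\bigl(-n/(16k\Delta\log^{14}n)\bigr).
\]
Otherwise the characters with $m(\chi)\ge2$ and $\chi(1)\le D$ have mass at least
$n/16$. The interval $[8D^2,16D^2]$ contains at least $D\ge k+1+\log_2n$ primes,
and at most $\log_2n$ of them divide $n$. So Proposition \ref{prop:small} applies
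with $T=16D^2$. In both situations \eqref{eq:goal} follows, and the proof is
complete.
\end{proof}

\end{document}
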